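\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\\}

\begin{document}
\title{Surfaces with $K^2=7$ and $p_g=q\leq 2$\\ from products of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, computer-free proof of Rito's theorem on the existence of minimal
surfaces of general type with $K^2=7$ and $p_g=q=2,1,0$ which are double covers of,
respectively, a $(1,2)$-polarized abelian surface, a Kummer quartic and a $5$-nodal
numerical Campedelli surface. All three are obtained as free quotients of double covers
of a product of two elliptic curves.

\noindent 2020 MSC: 14J29.
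\end{abstract}

\section{Introduction}

The classification of surfaces of general type with $\chi=1$ is open, and examples with
$K^2=7$ are scarce. Until 2015 the following existence problems were unsolved:
\begin{itemize}
\item $p_g=q=2.$ No example was known. Penegini and Polizzi \cite[Remark 2.2]{PPo} had
proposed a double cover of an abelian surface, branched over a curve with a $(3,3)$-point.
\item $p_g=q=1.$ By Zhang \cite{Zh}, a non-birational bicanonical map has degree $2,$ and
its image is rational or birational to a Kummer surface. The second alternative had no
example.
\item $p_g=q=0.$ For a faithful action of $\ZZ_2^2$ whose involutions fix the divisors
$R_1,R_2,R_3,$ Chen \cite[Theorem 1.1]{Ch2} found three possibilities for the degrees
$KR_i$: (a) $(7,5,5),$ (b) $(5,5,3),$ (c) $(5,3,1).$ Case (c) had no example.
\end{itemize}
Rito solved all three.

\begin{theorem}[\cite{Ri}]\label{main}
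There exist smooth minimal complex surfaces $S$ of general type with $K_S^2=7$ of each of
the following kinds:
\begin{itemize}
\item $p_g=q=2,$ and the Albanese map has degree $2$ onto an abelian surface with a
polarization of type $(1,2);$
\item $p_g=q=1,$ and the bicanonical map is a map of degree $2$ onto a quartic Kummer
surface, followed by a birational map;
\item $p_g=q=0,$ the group $\ZZ_2^2$ acts as in case {\rm (c)}, and the quotient by one of
its involutions is a numerical Campedelli surface with $5$ nodes.
\end{itemize}
\end{theorem}

The proof in \cite{Ri} uses three bidouble planes. The second needs a singular quintic and
sextic constructed by Chen \cite{Ch1}, and its bicanonical map is identified through
\cite{Zh}. The third needs a sextic and a septic found by computer. Later, Penegini and
Pignatelli \cite{PPi} described the first example by an isogeny onto a product of elliptic
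curves, starting from Rito's plane configuration. Chen and Shin \cite{CS} constructed a
$2$-dimensional family in case (c), by a detailed study of two elliptic fibrations on a
rational surface with eight nodes.

Here we work on an \'etale cover of $S,$ where the branch curve breaks into pieces whose
existence is evident. It comes from:
\begin{itemize}
\item the curve $\Gamma: t+t^{-1}=2\xi(z),$ with $\xi$ an elliptic function of degree $2,$
together with two fibres, for $q=2;$
\item the graphs of four M\"obius transformations, for $q=1;$
\item the same curve $\Gamma$ together with its image under an involution, for $q=0.$
\end{itemize}
In each case an intersection number excludes unwanted singularities, and minimality is
automatic because the surfaces contain no rational curve. We obtain families with $2,$ $3$
and $2$ moduli. No result of the papers above is used in the proofs.

We do not claim that the surfaces are new: the configurations were found by lifting those
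of \cite{Ri} and \cite{Ch1} to covers. Taking free quotients of surfaces built from
products of elliptic curves is a method of Inoue \cite{In}, and the group action in
Section \ref{q0} is of the type used for Keum--Naie surfaces \cite{BC}.

The invariants come from the following equivariant variant of \cite[Proposition 1]{Ri}.
By a \emph{$(3,3)$-point} we mean a curve singularity $f(x,u^2)=0,$ where $f(x,y)=0$ is an
ordinary triple point with no branch tangent to $y=0.$

\begin{proposition}\label{prop}
Let a group $G$ of order $n$ act on an abelian surface $A$ (not necessarily fixing the
origin) and, compatibly, on an ample line bundle $L$ with $L^2=4n.$ Let $\sigma$ be an
invariant section of $2L$ whose divisor $B$ is smooth outside a set $Z$ of $n$ points of
type $(3,3).$ Assume that
\begin{itemize}
\item[$(*)$] if $g\neq1$ fixes $a\in A,$ then $a\notin B$ and $g$ acts on the fibre $L_a$
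as $-1.$
\end{itemize}
Let $T$ be the minimal resolution of the double cover $T_0=\{w^2=\sigma\}\subset L.$ Then:
\begin{itemize}
\item[\rm a)] $G$ acts freely on $T,$ and $S:=T/G$ has $K_S$ ample, $K_S^2=7$ and
$\chi(\OO_S)=1;$
\item[\rm b)] $H^0(K_S)=H^0(K_A)^G\oplus H^0(\mathcal I_Z(K_A+L))^G;$
\item[\rm c)] if $Z$ imposes independent conditions on $|L|,$ then
$q(S)=\dim H^0(\Omega_A^1)^G.$
\end{itemize}
\end{proposition}

\begin{proof}
Over a point of $Z$ the surface $T_0$ has the simple elliptic singularity $w^2=f(x,u^2).$
The blow-up of $(u,x,w)$ with weights $(1,2,3)$ resolves it. The exceptional curve is the
smooth elliptic curve
\begin{equation}\label{exc}
R_i=\{w^2=f_3(x,u^2)\}\subset\PP(1,2,3),
\end{equation}
where $f_3$ is the cubic part of $f.$ It has $R_i^2=-1,$ and $u,x,w$ vanish on it to orders
$1,2,3.$ Let $\rho:T\to A$ be the projection. By adjunction,
\begin{equation}\label{can}
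K_T\equiv\rho^*(K_A+L)-\sum R_i,
\end{equation}
so $K_T^2=2L^2-n=7n.$ Since $w$ vanishes on each $R_i,$ separating the odd and even parts
in $w$ gives
$$\rho_*\OO_T(K_T)=\OO_A(K_A)\oplus\mathcal I_Z(K_A+L),$$
and $R^1\rho_*\OO_T(K_T)=0$ by Grauert--Riemenschneider vanishing. Hence
$$\chi(\OO_T)=\tfrac12L^2-n=n,\qquad q(T)=2+h^1(\mathcal I_Z(L)).$$

There is no rational curve on $A,$ and $\rho$ contracts only the $R_i,$ so there is none on
$T.$ As $K_T^2>0,$ it follows that $K_T$ is ample. By $(*)$ the action on $T_0,$ hence on
$T,$ is free. This proves a) and b). Under the hypothesis of c) we have $q(T)=2,$ because
$H^1(L)=0,$ so all $1$-forms on $T$ come from $A.$
\end{proof}

\noindent{\bf Notation}

The ground field is $\mathbb C.$ Line bundles are written additively, and $\equiv,$
$\approx$ denote linear and numerical equivalence. We write $\Theta\cong\OO(2)$ for the
tangent bundle of $\PP^1.$ Automorphisms of $\PP^1$ act naturally on $\Theta,$ and an
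involution acts as $-1$ on the fibres over its two fixed points. A numerical Campedelli
surface with $5$ nodes is a surface with exactly $5$ singular points, all nodes, whose
minimal resolution is a minimal surface of general type with $p_g=q=0$ and $K^2=2.$

\section{Double covers}\label{covers}

Let $E$ be an elliptic curve and $F\to\PP^1$ the double cover branched over a set $\Delta$
of four points, with a ramification point as origin. In all the examples
$$A:=E\times F\xrightarrow{\ \ \varphi\ \ }X:=E\times\PP^1,\qquad B:=\varphi^*D.$$
We call a reduced curve $D\subset X$ \emph{admissible} if its singularities are ordinary
triple points lying on $E\times\Delta,$ and no branch of $D$ is tangent to or contained in
$E\times\Delta.$

\begin{lemma}\label{lem}\
\begin{itemize}
\item[\rm a)] If $D$ is admissible, then $B$ has one $(3,3)$-point over each triple point
of $D$ and is smooth elsewhere.
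\item[\rm b)] A subgroup $\ZZ_2$ or $\ZZ_2^2$ of ${\rm Aut}(\PP^1)$ which permutes $\Delta$
freely lifts to a group of translations of $F$ by $2$-torsion points.
\item[\rm c)] Let a group act on a smooth projective surface and on a line bundle $N,$
preserving a curve $D\in|2N|.$ If the group is generated by involutions which have a fixed
point outside $D,$ then the section defining $D$ is invariant.
\end{itemize}
\end{lemma}

\begin{proof}
a) Along its ramification, $\varphi$ is given by $(x,u)\mapsto(x,u^2).$

b) The three translations of order $2$ commute with $-1,$ so they descend to $\PP^1.$ They
induce the three double transpositions of $\Delta,$ and an automorphism of $\PP^1$ is
determined by its values on $\Delta.$

c) Each generator multiplies the section by a constant. At a fixed point it acts on the
fibre of $2N$ as $(\pm1)^2=1.$ Evaluating at a fixed point outside $D$ shows that the
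constant is $1.$
\end{proof}

For counting moduli, note that $S$ determines $E,$ $F$ and the differences between points
of $Z$ up to countably many choices. Indeed, $S$ has finitely many \'etale covers $T$ of
degree $n,$ the variety ${\rm Alb}(T)$ has countably many quotients $E\times F,$ and $Z$ is
the image of the curves contracted by $\rho.$

\section{Example with $p_g=q=2$}\label{q2}

\step1
Fix $k\neq0,\pm1$ and let $E$ be the elliptic curve
$$\eta^2=(\xi^2-1)(\xi^2-k^2)$$
with origin $o=(1,0).$ The involution $(\xi,\eta)\mapsto(-\xi,-\eta)$ has no fixed point,
so it is the translation by the $2$-torsion point $\tau=(-1,0).$ Define
$$\Gamma:=\{(z,t)\in X:\ t+t^{-1}=2\xi(z)\}\in|\OO_E(2o)\boxtimes\OO(2)|.$$
This curve is preserved by the free involution $\theta(z,t):=(z+\tau,-t).$

It is the fibre product of the double covers $\xi$ and $(t+t^{-1})/2$ of $\PP^1,$ whose
branch sets are $\{\pm1,\pm k\}$ and $\{\pm1\}.$ Therefore:
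\begin{itemize}
\item $\Gamma$ is singular only at $p:=(o,1)$ and $\theta p=(\tau,-1),$ where it has
equation $x^2=y^2$ in suitable local coordinates $x$ on $E$ and $y$ on $\PP^1;$
\item a branch of $\Gamma$ is tangent to a curve $E\times\{t\}$ exactly at the points with
$\xi=\pm k;$
\item $\Gamma$ is irreducible, since the double cover $\Gamma\to\PP^1$ ramifies at these
smooth points.
\end{itemize}

\step2
Take $\Delta:=\{\pm1,\pm\mu\}$ with $\mu$ general, and
$$D:=\Gamma+\{o\}\times\PP^1+\{\tau\}\times\PP^1.$$
Each of the two fibres has intersection number $2$ with $\Gamma,$ so meets it only at a
node, where $D$ has equation $x(x^2-y^2)=0.$ Thus $D$ is admissible, with two triple
points. By Lemma \ref{lem}, the curve $B$ has two $(3,3)$-points and $\theta$ lifts to a
translation of order $2$ of $A$ preserving $B.$ Let $G$ be the group it generates.

Let $B',E',F'$ be the images of $B,$ $E\times\{0\},$ $\{o\}\times F$ in the abelian surface
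$A':=A/G.$ Their pullbacks are numerically $4E+4F,$ $2E$ and $2F,$ so
$B'\approx2(E'+F').$ On an abelian surface the numerically trivial line bundles form the
divisible group ${\rm Pic}^0.$ Hence $B'\equiv2L'$ for some $L'\approx E'+F'.$ This bundle
is ample with $L'^2=4,$ so it is a polarization of type $(1,2).$

Let $L$ and $\sigma$ be the pullbacks of $L'$ and of the equation of $B'.$ Condition $(*)$
is empty, and Proposition \ref{prop} with $n=2$ gives a surface $S$ with a map $S\to A'$ of
degree $2.$

\step3
Since $L\approx2E+2F,$ we have $L=L_E\boxtimes L_F$ with both factors of degree $2.$
Restricting $B$ to $E$ gives $2L_E\equiv3(o)+(\tau),$ so $L_E\not\equiv(o)+(\tau).$ Thus
$|L_E|$ separates $o$ from $\tau,$ and $|L|$ separates the two points of $Z.$ By
Proposition \ref{prop} c), $p_g(S)=q(S)=2.$ The map $S\to A'$ factors through
${\rm Alb}(S),$ to which $S$ is not birational, so it is the Albanese map.

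The curves $E,F$ determine $k,\mu$ up to finitely many choices, so the family has $2$
moduli.

\section{Example with $p_g=q=1$}\label{q1}

\step1
Let $V:=\{t\mapsto\pm t^{\pm1}\}\cong\ZZ_2^2$ act diagonally on $\PP^1\times\PP^1,$ and take
a general point $p=(s_0,t_0).$ Let $C$ be the graph of the M\"obius transformation which
passes through the three points $gp,$ $g\neq1.$ The cross-ratio of $(t,-t,1/t,-1/t)$ is the
non-constant function $(t^2-1)^2/(t^2+1)^2,$ so $p\notin C.$ Put
$$D_0:=\sum_{g\in V}gC.$$
The curve $gC$ contains all the points of $Vp$ except $gp.$ Any two of these four curves
share two points of $Vp$ and have intersection number $2,$ so they meet transversally there
and nowhere else. Hence the singularities of $D_0$ are four ordinary triple points, at
$Vp.$ Also $V$ acts freely on $D_0$: a point fixed by $g\neq1$ would lie on two components,
so in the free orbit $Vp.$

Take $\Delta:=Vt_0,$ and let $\pi:E\to\PP^1$ be the double cover branched over a general
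orbit $Vr,$ with a ramification point as origin. The components of $D_0$ are transverse to
both rulings, and the lines $Vr\times\PP^1$ miss the finite set
$D_0\cap(\PP^1\times\Delta).$ So the pullback $D\subset X$ of $D_0$ is admissible, with $8$
triple points.

\step2
By Lemma \ref{lem} b), $V$ acts by translations on $E$ and on $F,$ hence on $A.$ Let
$$G:=V\times\langle-1_A\rangle,\qquad N:=\Theta\boxtimes\Theta.$$
The equation of $D_0\in|2N|$ is $V$-invariant by Lemma \ref{lem} c). Let $L$ and $\sigma$
be the pullbacks to $A$ of $N$ and of this equation; then $L^2=32.$ We let $G$ act on $L$
by the pulled-back action multiplied by the character $G\to\{\pm1\}$ with kernel $V.$ This
leaves $\sigma$ invariant.

Only the elements $-g,$ $g\in V,$ have to be tested in $(*).$ If $g\neq1,$ a fixed point of
$-g$ lies over a fixed point of $g,$ which is outside $D_0$ and where $g$ acts on $N$ as
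$(-1)(-1)=1.$ If $g=1,$ it lies over $Vr\times\Delta,$ again outside $D_0,$ and the
pulled-back action on the fibre is again trivial. So the twisted action satisfies $(*),$
and Proposition \ref{prop} with $n=8$ gives a surface $S.$ It has a map of degree $2$ onto
the Kummer surface $A/G=(A/V)/{\pm1}.$

Let $x_0\in H^0(E,\pi^*\Theta)$ be the image under $d\pi$ of a nonzero vector field on $E,$
and let $x_1,x_2,x_3$ be the pullbacks of
$$t\,\partial_t,\qquad(t^2-1)\,\partial_t,\qquad(t^2+1)\,\partial_t.$$
The group $V$ fixes $x_0$ and acts on $x_1,x_2,x_3$ by its three nontrivial characters, so
these four sections are a basis. The map $-1_E$ changes the sign of $x_0$ and fixes the
others. Define $y_0,\ldots,y_3$ on $F$ in the same way. Then $H^0(L)^V$ has the basis
$z_i:=x_iy_i,$ and $-1_A$ sends $z_i$ to $-z_i$ under the twisted action. Hence
\begin{equation}\label{van}
H^0(L)^G=0.
\end{equation}
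As $G$ acts trivially on $H^0(K_A),$ Proposition \ref{prop} b) gives $p_g(S)=q(S)=1.$

\step3
We show that $\Phi:=(z_0:\cdots:z_3)$ embeds $A/G$ in $\PP^3$ as a quartic. (It is the
classical tetrahedroid, see \cite{Hu}.)

Both $E/G$ and $F/G$ equal $\PP^1/V\cong\PP^1.$ The divisors of $x_i^2$ and $y_i^2$ are
fibres of the quotient maps, so these sections are pullbacks of linear forms $\ell_i$ and
$m_i$ on $\PP^1/V.$ For $i=1,2,3,$ both $\ell_i$ and $m_i$ vanish at the $i$-th branch
point of $\PP^1\to\PP^1/V,$ so these three products $\ell_i\otimes m_i$ span the symmetric
bilinear forms. The form $\ell_0\otimes m_0$ is not symmetric, because $Vr\neq Vt_0.$
Therefore the $z_i^2$ define the quotient map $A\to E/G\times F/G$ followed by the Segre
embedding.

It follows that $\Phi$ is a finite morphism, and that the fibre through a point $(a,b)$
consists of points $(ga,hb)$ with $g,h\in G.$ The group $G$ acts on $(x_0:\cdots:x_3)$ and
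on $(y_0:\cdots:y_3)$ faithfully and by the same sign changes. So for general $(a,b)$ we
have $\Phi(ga,hb)=\Phi(a,b)$ exactly when $g=h.$ Thus $A/G$ is the normalization of
$Q:=\Phi(A),$ and $\deg Q=32/8=4.$ Both $A/G$ and $Q$ have trivial dualizing sheaf, so the
conductor is zero and $A/G\cong Q.$

\step4
By (\ref{can}), $H^0(2K_S)$ consists of the invariant elements of
$$H^0(T,2\rho^*L)=H^0(A,2L)\oplus w\,H^0(A,L)$$
which vanish twice along each $R_i.$ By (\ref{van}) they all lie in the first summand, so
the bicanonical map factors through $S\to Q.$

The set $Z$ is one free $G$-orbit, so $\Phi(Z)$ is a smooth point of $Q.$ Let
$h=\sum c_iz_i$ be the equation of the tangent plane there. It vanishes to order at least
$2$ at the points of $Z,$ so $hz_0,\ldots,hz_3\in H^0(2K_S).$ The ratios of these sections
generate the function field of $Q.$ Hence $Q$ maps birationally to the bicanonical image.

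The curves $E,F$ determine $r,t_0$ up to finitely many choices. The two points of $Z$ over
$p$ differ by $(2a,0),$ where $\pi(a)=s_0,$ and this leaves finitely many choices for
$s_0.$ So the family has $3$ moduli.

\section{Example with $p_g=q=0$}\label{q0}

\step1
Let $E,$ $\Gamma,$ $\theta$ and the node $p=(o,1)$ be as in Step 1 of Section \ref{q2}.
Choose any point $(c,\lambda)\in\Gamma$ with $\xi(c)\neq\pm1,\pm k,\infty.$ The involution
$$\alpha(z,t):=(c-z,\lambda/t)$$
commutes with $\theta$ and sends $p$ to $(c,\lambda).$ Put
$$V:=\langle\alpha,\theta\rangle\cong\ZZ_2^2,\qquad
\Delta:=\{\pm1,\pm\lambda\},\qquad D:=\Gamma+\alpha\Gamma.$$

The orbit $Vp$ has four points, one over each point of $\Delta.$ It is contained in
$\Gamma,$ hence also in $\alpha\Gamma.$ Two of its points are the nodes of $\Gamma$ and the
other two are the nodes of $\alpha\Gamma.$ So these irreducible curves are distinct, and
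each point of $Vp$ contributes at least $2$ to
$$\Gamma\cdot\alpha\Gamma=2\cdot2+2\cdot2=8.$$
Therefore they meet nowhere else and have no common tangent: the singularities of $D$ are
four ordinary triple points, at $Vp.$

On $\Gamma\cap(E\times\Delta)$ the function $\xi$ takes the values $\pm1,\pm\xi(c),$ which
differ from $\pm k.$ So no branch of $\Gamma,$ and by symmetry none of $\alpha\Gamma,$ is
tangent to $E\times\Delta.$ Thus $D$ is admissible.

Each of $\alpha$ and $\alpha\theta$ has $8$ fixed points on $X.$ None of them is on $D,$
because these involutions exchange the two components of $D,$ whose intersection is a free
orbit.

\step2
Let $\gamma:E\to\PP^1$ be the quotient by $z\mapsto c-z.$ The group $V$ acts on this line
through $V/\langle\alpha\rangle\cong\ZZ_2,$ and we lift the action of $\ZZ_2$ to $\OO(1).$
Then $V$ acts on
$$N:=\gamma^*\OO(1)\boxtimes\Theta,$$
and $\alpha$ acts as $-1$ on the fibres over its fixed points. Since
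$\gamma^*\OO(1)\equiv(o)+(c),$ we have $D\in|2N|.$ Its equation is invariant by Lemma
\ref{lem} c).

Lift $V$ to $A,$ acting on $F$ by translations, and let $\iota:=(1_E,-1_F)$ be the covering
involution of $\varphi.$ The group $V\times\langle\iota\rangle$ acts on $L:=\varphi^*N$ and
fixes the pullback $\sigma$ of the equation of $D.$ Take
$$G:=\{1,\ \alpha\iota,\ \alpha\theta,\ \theta\iota\}.$$
The element $\alpha\theta$ is a nonzero translation on $F,$ and $\theta\iota$ is one on
$E,$ so neither has fixed points. The fixed points of $\alpha\iota$ lie over those of
$\alpha.$ Hence $(*)$ holds. As $L^2=16,$ Proposition \ref{prop} with $n=4$ gives a
surface $S.$

The divisor
$$\{\tau,c+\tau\}\times\PP^1+2\,(E\times\{\lambda\})\in|N|$$
contains all the points of $Vp$ except $p.$ Together with its images under $V,$ it shows
that $Z$ imposes independent conditions on $|L|.$ Since $\alpha\iota$ acts as $-1$ on
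$H^0(\Omega^1_A),$ Proposition \ref{prop} c) gives $p_g(S)=q(S)=0.$

\step3
Write the points of $T_0$ as pairs $(a,w)$ with $w\in N_{\varphi(a)}.$ The involutions
$$j(a,w):=(\iota a,-w),\qquad\kappa(a,w):=(a,-w)$$
generate a group $\ZZ_2^2$ which commutes with $G$ and meets it trivially. So this group
acts faithfully on $S.$ We claim that $Y:=S/j$ is the required Campedelli surface.

A curve in $S$ fixed pointwise by $j$ comes from a curve in $T$ fixed pointwise by $jg,$
for some $g\in G.$ Each $jg$ has finitely many fixed points on $T_0$: they lie over
$D\cap(E\times\Delta)$ if $g=1,$ and over the fixed points of a nontrivial element of $V$
otherwise. So only the exceptional curves $R_i$ can occur. In the coordinates of
(\ref{exc}),
$$j(u,x,w)=(-u,x,-w),$$
which is the identity on $\PP(1,2,3).$ Thus the fixed divisor of $j$ on $S$ is the common
image $R$ of the $R_i,$ with $R^2=-1$ and $K_SR=1.$ In particular the action belongs to
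case (c), the only one in which the degree $1$ appears.

By the holomorphic Lefschetz formula, an involution with fixed divisor $R$ on a surface
with $p_g=q=0$ has $KR+4$ isolated fixed points \cite[Lemma 4.2]{DMP}. So the singularities
of $Y$ are $5$ nodes. The pullback of $K_Y$ is $M:=K_S-R,$ and
$$M^2=7-2-1=4,\qquad MR=2.$$
Hence $K_Y^2=2,$ and it remains to see that $M$ is nef.

The divisor of $w$ on $T$ is $\widetilde B+3\sum R_i\equiv\rho^*L,$ where $\widetilde B$
maps birationally to $B.$ By (\ref{can}), $M\approx C+R,$ where $C\subset S$ is the image
of $\widetilde B.$ The curve $\varphi^{-1}(\Gamma)$ is irreducible, because $\Gamma$ is
smooth and transverse to $E\times\Delta$ at $(c,\lambda).$ So $B$ has two components. They
are exchanged by $\alpha\iota,$ so $C$ is irreducible. Now $MR=2$ and $MC=M^2-MR=2$ show
that $M$ is nef. The minimal resolution of $Y$ is therefore a minimal surface of general
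type with $K^2=2,$ and it has $p_g=q=0$ because $S$ does. This completes the proof of
Theorem \ref{main}.

The curve $E$ determines $k$ up to finitely many choices, and $c$ is the first coordinate
of a difference of two points of $Z.$ So this family has $2$ moduli.

\end{document}
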